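# Exact error of the Euler characteristic approximation for Gaussian random fields on sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a centered, unit-variance, isotropic Gaussian field on $\mathbb S^N$, $N\ge2$, and let $\Delta(u)$ be the error of the expected Euler characteristic approximation to $\mathbb P\{\sup X\ge u\}$. We treat two cases. (i) For every mean square differentiable $X$, we find the exact exponential rate of $\Delta(u)$ and its sign for large $u$. In particular, the error is super-exponentially small if and only if $X$ is twice differentiable in mean square. (ii) For smooth $X$, apart from explicitly described degenerate cases, we find an asymptotic equivalent of $\Delta(u)$, including the power of $u$ and the constant.

## 1. Introduction

The tail of the maximum of a smooth Gaussian field is usually approximated by the tube method (Sun [18], Takemura and Kuriki [20]) or by the expected Euler characteristic of the excursion set (Adler and Taylor [1]). For an isotropic field on the unit sphere $\mathbb S^N$, Cheng and Xiao ([9], Theorem 3.7) gave an explicit approximation of this kind. They showed that its error $\Delta(u)$ is $o(e^{-\alpha_0u^2-u^2/2})$ for some unspecified $\alpha_0>0$, assuming that the angular spectrum has a finite tenth moment and that $(X,\nabla X,\nabla^2X)$ is non-degenerate. Cheng [7, 8] later treated other manifolds and Matérn fields.

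The strongest general result on the error that we know is due to Taylor, Takemura and Adler [22]. For suitably regular $C^2$ fields it states that
$$\liminf_{u\to\infty}-2u^{-2}\log|\Delta(u)|\ge1+\sigma_c^{-2},\tag{1.1}$$
where $\sigma_c^2$ is the maximal variance of an auxiliary field. This bounds $|\Delta(u)|$ from above only. Azaïs and Wschebor [5] obtained related bounds, and an exact rate for a different approximation on convex Euclidean sets. Asymptotic equivalents of the error were found for stationary processes on an interval by Piterbarg [15] and Azaïs, Bardet and Wschebor [2]. In higher dimensions, components and holes of the excursion set contribute with opposite signs, so a lower bound must rule out cancellation.

In this paper, we determine the error on $\mathbb S^N$ for $N\ge2$. Let $r(\theta)$ be the covariance at distance $\theta$, let $\lambda_2,\lambda_4$ be its spectral moments, and let $r_*$ be its largest critical value below $1$. Assuming only $0<\lambda_2<\infty$, Theorem 2.4 shows that
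$$\lim_{u\to\infty}-\frac{2}{u^2}\log|\Delta(u)|=\min\Big\{\frac{\lambda_4}{\lambda_4-\lambda_2^2},\ \frac2{1+r_*}\Big\},$$
where the first ratio is $1$ if $\lambda_4=\infty$. Thus (1.1) is an equality for all isotropic fields on the sphere, even without $C^2$ sample functions or non-degeneracy. Moreover, $\lambda_4<\infty$ is necessary and sufficient for super-exponential accuracy. Under the smoothness condition of [9], Theorem 3.3 gives an asymptotic equivalent of $\Delta(u)$, which extends the expansion of [2, 15] to spheres of every dimension.

The auxiliary field and the method for the upper bound come from [22]. The alternative between a local and a global extremum is familiar from the theory of the critical radius [20, 22]. Gayet [11] used Morse theory to compare the number of components with the Euler characteristic at high levels. Here a separation argument shows that their difference is small even compared with $\Delta(u)$. When $\lambda_4=\infty$, we compare $X$ with smoother fields, in the spirit of Piterbarg [16].

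Some special cases have been studied before. For fields with a finite Karhunen–Loève expansion, a Laplace evaluation of the error is announced in [22], but we know of no published version. Takemura and Kuriki [21] showed that the tube formula for such fields generally fails beyond the leading term when the critical radius is zero. Feng and Adler [10] studied the critical radius of random spherical harmonics. For the covariance $\langle x,y\rangle^p$, Azaïs, Dalmao and De Castro [3, 4] recently gave non-asymptotic tail bounds, including second-order brackets. We have not compared these in detail with Example 3.1, and we claim no priority for the exponent in that example.

Throughout, $\phi$ is the standard normal density, $\omega_j$ is the area of $\mathbb S^j$, and $\|\cdot\|_2$ is the norm of $L^2(\mathbb P)$. The letter $L$ denotes finite constants that may change from line to line. We write $f\sim g$ if $f/g\to1$.

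## 2. Mean square differentiable Gaussian fields on sphere

### 2.1. Preliminaries

Let $N\ge2$, and let $G_n$ be the Gegenbauer polynomial of degree $n$ and index $(N-1)/2$, normalized by $G_n(1)=1$. By Schoenberg [17], a centered, unit-variance, isotropic Gaussian field $X$ with continuous covariance satisfies
$$\mathbb E X(x)X(y)=C(\langle x,y\rangle),\qquad C=\sum_{n\ge0}c_nG_n,\quad c_n\ge0,\quad\sum c_n=1.$$
Equivalently, $X=\sum\sqrt{c_n}X_n$, where the $X_n$ are independent unit-variance random spherical harmonics of degree $n$. We use two conditions.

**(A0)** $0<\sum n^2c_n<\infty$.

**(A1)** $0<\sum n^{10}c_n<\infty$.

Condition (A0) is always assumed. The coefficients $a_n$ of [9] satisfy $c_n\asymp n^{N-2}a_n$, so (A1) is the smoothness condition of that paper. By Kolmogorov's criterion, $X$ has continuous sample functions under (A0). Under (A1) its fourth derivatives are Lipschitz in $L^2$, so it has $C^4$ sample functions.

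The function $G_n(\cos\theta)$ is a convex combination, with positive weights, of $\cos k\theta$ for $k=n,n-2,\dots$ (Szegő [19], (4.9.19)). Hence
$$r(\theta):=C(\cos\theta)=\sum_{k\ge0}\hat r_k\cos k\theta,\qquad \hat r_k\ge0.$$
Put $\lambda_j=\sum k^j\hat r_k$, $\lambda=\lambda_2$ and $\mu_n=G_n'(1)=n(n+N-1)/N$. Then
$$\lambda=\sum c_n\mu_n,\qquad\lambda_4=3\kappa+\lambda,\qquad\kappa:=C''(1)=\sum c_n\mu_n\frac{(n-1)(n+N)}{N+2}.$$
In particular, $\lambda_4<\infty$ if and only if $\sum n^4c_n<\infty$.

If $c_n=0$ for all odd $n$, then $X(x)=X(-x)$. In this case set $m=2$ and regard $X$ as a field on the projective space $M=\mathbb S^N/\{\pm1\}$. Otherwise set $m=1$ and $M=\mathbb S^N$. The geodesic distance $d$ on $M$ has maximum $\ell=\pi/m$, and $r<1$ on $(0,\ell]$. The approximation and its error are
$$\mathcal E(u)=\frac1m\sum_{j=0}^N\lambda^{j/2}\mathcal L_j(\mathbb S^N)\rho_j(u),\qquad\Delta(u)=\mathcal E(u)-\mathbb P\Big\{\sup_{x\in\mathbb S^N}X(x)\ge u\Big\}.\tag{2.1}$$
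Here $\rho_j(u)=(2\pi)^{-j/2}(-\mathrm d/\mathrm du)^j\int_u^\infty\phi$. Also, $\mathcal L_j(\mathbb S^N)=2\binom Nj\omega_N/\omega_{N-j}$ if $N-j$ is even, and $\mathcal L_j(\mathbb S^N)=0$ otherwise.

We call $X$ *exceptional* if $C=c_0+c_mG_m$. Such a field is a random affine function or a random quadratic form. If $X$ is not exceptional, then $\kappa>0$ and
$$\{k:\hat r_k>0\}\ \text{contains one of}\ \{1,2\},\ \{1,3\},\ \{2,4\}.\tag{2.2}$$

Since $r'<0$ just to the right of $0$ and $r'(\ell)=0$, we may define
$$r_*=\max\{r(\theta):0<\theta\le\ell,\ r'(\theta)=0\}.$$
Let $\Theta$ be the set of critical points attaining this maximum, and put
$$\gamma_0=\frac{\lambda_4}{\lambda_4-\lambda^2},\qquad\gamma_*=\frac2{1+r_*},\qquad\gamma=\min\{\gamma_0,\gamma_*\},\tag{2.3}$$
with $\gamma_0=1$ if $\lambda_4=\infty$. We use the conventions $1/0=\infty$ and $\log0=-\infty$.

### 2.2. The residual field

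In this subsection $\lambda_4<\infty$, and derivatives are taken in mean square. Fix $x$ and identify the unit tangent vectors at $x$ with $\mathbb S^{N-1}$. For $(\theta,e)\in\mathcal P=[-\ell,\ell]\times\mathbb S^{N-1}$, put $y(\theta,e)=x\cos\theta+e\sin\theta$. Following [22], define $Z=Z_x$ by
$$Z(\theta,e)=\frac{X(y(\theta,e))-r(\theta)X(x)+\lambda^{-1}r'(\theta)\partial_eX(x)}{1-r(\theta)},\qquad Z(0,e)=\langle He,e\rangle,$$
where $H=\lambda^{-1}\nabla^2X(x)+X(x)I$. The numerator is a regression residual, so $Z$ is independent of $(X(x),\nabla X(x))$. Taylor's formula shows that $Z$ is continuous in $L^2$, and that it has $C^2$ sample functions under (A1).

Differentiating the covariance gives
$$\sigma^2(\theta):=\operatorname{Var}Z(\theta,e)=\frac{1-r^2-r'^2/\lambda}{(1-r)^2},\qquad\sigma_0^2:=\sigma^2(0)=\frac{\lambda_4}{\lambda^2}-1,\tag{2.4}$$
$$\lambda^2\,\mathbb E H_{ij}H_{kl}=\kappa(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})+(\kappa+\lambda-\lambda^2)\delta_{ij}\delta_{kl}.\tag{2.5}$$
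Let $\sigma_c=\max_\theta\sigma(\theta)$.

**Lemma 2.1.** *We have $1+\sigma_c^{-2}=\gamma$. If $X$ is not exceptional, then:*

*(i) $Z(0,e)\ne Z(\theta,e')$ in $L^2$, unless $\theta=0$ and $e'=\pm e$;*

*(ii) every maximizer $\theta\in(0,\ell]$ of $\sigma$ belongs to $\Theta$.*

*Proof.* Note that $\sigma^2=(1+r)/(1-r)$ at the zeros of $r'$ in $(0,\ell]$. If $X$ is exceptional, then $r=1-\hat r_m(1-\cos m\theta)$, and $\sigma$ is constant by (2.4). This gives the first assertion in that case. Otherwise it follows from (ii).

(i) An identity $Z(0,e)=Z(\theta,e')$ is a linear relation for $X$. It must therefore hold with $X$ replaced by any spherical harmonic of a degree $n$ with $c_n>0$. Since $Z(-\theta,e')=Z(\theta,-e')$, we may assume $\theta\ge0$.

Let $0<\theta<\pi$. If $c_n>0$ for some $n\ge3$, take the harmonic $\operatorname{Re}(\langle y,e'\rangle+i\langle y,e''\rangle)^n$, where $e''$ is a unit vector orthogonal to $x$ and $e'$. It vanishes at $x$ together with its first two derivatives, but equals $\sin^n\theta\neq0$ at $y(\theta,e')$. So the relation fails. If there is no such $n$, then $c_1c_2>0$ and we take $\langle y,e'\rangle$. The left side is zero, while the numerator on the right is $\sin\theta\,(1-C'(\cos\theta)/\lambda)\ne0$.

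The case $\theta=0$ follows from (2.5) and $\kappa>0$. Finally, $Z(\pi,e')$ does not depend on $e'$. If it equaled $Z(0,e)$ for one $e$, then by isotropy it would do so for all $e$, contradicting the case $\theta=0$.

(ii) It suffices to prove $r'(\theta)=0$, and we may assume $\theta<\ell$. Put $g(s)=X(y(s,e))$ and
$$W=g(0)+Z(\theta,e)/\sigma_c^2=a\,g(0)+b\,g'(0)+c\,g(\theta),$$
where $b$ is a nonzero multiple of $r'(\theta)$. The function
$$h(s)=\mathbb E Wg(s)=r(s)+(1-r(s))\,\mathbb E[Z(\theta,e)Z(s,e)]/\sigma_c^2$$
is at most $1$, and equals $1$ at $0$ and $\theta$. Hence $h'(0)=h'(\theta)=0$.

The reflected variable $\widetilde W=a\,g(\theta)-b\,g'(\theta)+c\,g(0)$ satisfies $\mathbb E\widetilde Wg(s)=h(\theta-s)$. Thus $W-\widetilde W$ is orthogonal to $g(0),g(\theta),g'(0),g'(\theta)$. It also lies in their span, so it vanishes:
$$b\,(g'(0)+g'(\theta))=(a-c)(g(\theta)-g(0)).$$
Testing this relation on $\sin k(s-\theta/2)$ gives $bk\cos(k\theta/2)=(a-c)\sin(k\theta/2)$ whenever $\hat r_k>0$. If $b\ne0$, then
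$$k\cos(k\theta/2)\sin(j\theta/2)-j\cos(j\theta/2)\sin(k\theta/2)=0$$
for one of the pairs $j<k$ in (2.2). For these three pairs the left side equals $-2\sin^3(\theta/2)$, $-8\sin^3(\theta/2)\cos(\theta/2)$ and $-4\sin^3\theta$. None vanishes on $(0,\pi)$, so $b=0$. ∎

To avoid assumptions on the sample functions, we use the truncations
$$X^K=\Big(\sum_{n\le K}c_n\Big)^{-1/2}\sum_{n\le K}\sqrt{c_n}X_n.$$
A superscript $K$ marks the associated objects. We take $K$ large enough that $X^K$ is nonconstant and has the same $m$ as $X$.

**Lemma 2.2.** *As $K\to\infty$, we have $\mathbb E\|X^K-X\|_\infty\to0$ and $\Delta^K(u)\to\Delta(u)$ for each $u$. Moreover, $Z^K\to Z$ in $L^2$ uniformly on $\mathcal P$, and $\sup_K\mathbb E\max_{\mathcal P}|Z^K|<\infty$.*

*Proof.* The increments of $\sum_{n>K}\sqrt{c_n}X_n$ have variance at most $d^2(x,y)\sum_{n>K}c_n\mu_n$, so Dudley's entropy bound ([1], Theorem 1.3.3) gives the first claim. The second follows because the supremum of a continuous unit-variance Gaussian field on a compact set has no atoms (Ylvisaker's theorem; see [6], Chapter 1).

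Put
$$T(\theta,e)=\frac{X(y(\theta,e))-X(x)-\theta\,\partial_eX(x)}{\theta^2}=\int_0^1(1-s)\,\partial_\theta^2(X\circ y)(s\theta,e)\,ds.$$
Then
$$Z=\frac{\theta^2}{1-r}\,T+X(x)+\frac{\theta+r'/\lambda}{1-r}\,\partial_eX(x).$$
Since $r^K\to r$ in $C^4$, the corresponding coefficients for $X^K$ converge uniformly. Since $\lambda_4<\infty$, we also have $T^K\to T$ uniformly in $L^2$. It remains to bound $\mathbb E\max|T^K|$, and it suffices to consider $\theta\ge0$.

Let $T_n$ be defined as $T$, with $X_n$ in place of $X$. Along a great circle, $X_n$ is stationary with frequencies $|k|\le n$. The derivative of $(e^{iz}-1-iz)/z^2$ is $O((1+|z|)^{-2})$ on the real line. Hence
$$\|\partial_\theta T_n\|_2\le Ln^3(1+n\theta)^{-2}.$$
For a unit vector $e'\perp x,e$, the derivative of $T_n$ with respect to $e$ in the direction $e'$ is $(V(\theta)\sin\theta-\theta V(0))/\theta^2$, where $V(\theta)=\langle\nabla X_n(y(\theta,e)),e'\rangle$. The process $V$ is a stationary trigonometric polynomial of degree at most $n$, with variance $\mu_n\le n^2$. So $\|V(\theta)-V(0)\|_2\le n^2\theta$, and this derivative has norm at most $2n^2$.

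Summing over the independent components, we obtain
$$\|T^K(\theta,e)-T^K(\theta',\tilde e)\|_2^2\le L\big(|e-\tilde e|^2+|F(\theta)-F(\theta')|\big),\qquad F(\theta)=\sum_n\frac{c_nn^4}{1+n\theta}.$$
As $F$ is bounded, the covering numbers are $O(\varepsilon^{-N-1})$ uniformly in $K$. Dudley's bound completes the proof. ∎

### 2.3. Critical points and connected components

In this subsection (A1) holds. Let $A_u=\{x\in M:X(x)\ge u\}$, and let $\mathcal N_u$ be its number of connected components.

Since $\nabla X$ is $C^2$ and has a bounded density, $X$ is a.s. a Morse function ([6], Proposition 6.5). Its critical values on $M$ are a.s. distinct. Indeed, on a small $C^2$ ball around a Morse function with critical points $x_i$, the difference of the $i$th and $j$th critical values is strictly increasing in the direction $h=\mathbb E[(X(x_i)-X(x_j))X(\cdot)]$, because $h(x_i)>h(x_j)$. As $X$ is a Gaussian multiple of $h$ plus an independent field, a tie in this ball has probability zero. Countably many balls suffice.

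At a critical point $x$ with $X(x)=v$,
$$X(y(\theta,e))=v+(1-r(\theta))(Z_x(\theta,e)-v),\qquad\nabla^2X(x)=\lambda(H-vI).\tag{2.6}$$
Let $F\ge0$ be a Borel function that is invariant under orthogonal transformations of $e$. The weighted Rice formula gives
$$\mathbb E\sum_{x\in M:\nabla X(x)=0}F(X(x),Z_x)=\Lambda\int\phi(v)\,\mathbb E\big[|\det(vI-H)|F(v,Z)\big]dv,\qquad\Lambda=\frac{\omega_N}m\Big(\frac\lambda{2\pi}\Big)^{N/2}.\tag{2.7}$$
This is Theorem 6.4 of [6] for bounded continuous weights. It extends to Borel weights because both sides define finite measures.

By Morse theory and (2.7),
$$\mathbb E\chi(A_u)=\Lambda\int_u^\infty\phi(v)\,\mathbb E\det(vI-H)\,dv=\mathcal E(u).\tag{2.8}$$
The last equality is Lemma 3.5 of [9], divided by $m$, when $(X,\nabla X,\nabla^2X)$ is non-degenerate. In general, apply that lemma to $(1-\varepsilon)C+\varepsilon(G_0+G_1+G_2)/3$ and let $\varepsilon\to0$, using (2.5).

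For an invariant functional $S$ of $Z$, let $\mathcal K_u(S)$ count the critical points with $u\le X(x)\le S(Z_x)$. Suppose $S(Z)$ is the maximum of a centered Gaussian family with variances at most $s^2$. The Borell–TIS inequality states that $\mathbb P\{S\ge\mathbb ES+t\}\le e^{-t^2/(2s^2)}$ for $t\ge0$. Together with (2.7) and Hölder's inequality, it gives, for every $\varepsilon>0$,
$$\mathbb E\mathcal K_u(S)\le L\,e^{-(1+s^{-2}-\varepsilon)u^2/2},\qquad u\ge0.\tag{2.9}$$
Here $L$ depends only on $N,\varepsilon,s$ and on upper bounds for $\lambda,\sigma_0,\mathbb ES$.

For $e\in\mathbb S^{N-1}$, let $D(e)$ be the image in $M$ of the open quarter sphere $\{y:\langle y,x\rangle>0,\ \langle y,e\rangle>0\}$. Its boundary is contained in the image under $y(\cdot,\cdot)$ of
$$\Gamma(e)=\{(\theta,e'):0\le\theta\le\pi/2,\ \text{and either } e'\perp e\text{ or }\theta=\pi/2\}.$$
For small $s>0$ we have $y(s,e)\in D(e)$ and $y(-s,e)\notin\overline{D(e)}$. Define
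$$U(Z)=\max\{\tfrac12(Z(0,e)+Z(p)):e\in\mathbb S^{N-1},\ p\in\Gamma(e)\}.$$

**Lemma 2.3.** *For each $u$, almost surely,*
$$|\chi(A_u)-\mathbf 1_{\{A_u\ne\emptyset\}}|\le\mathcal K_u(\max Z),\qquad|\chi(A_u)-\mathcal N_u|\le\mathcal K_u(U).$$

*Proof.* Let $\iota(x)$ be the number of positive eigenvalues of the Hessian at a critical point $x$. Then $\chi(A_u)$ is the sum of $(-1)^{\iota(x)}$ over the critical points in $A_u$. The global maximizer contributes $\mathbf 1_{\{A_u\neq\emptyset\}}$. Every other critical point satisfies $X(x)<\max Z_x$ by (2.6). This proves the first inequality.

As the level decreases through $v=X(x)$, a cell of dimension $\iota(x)$ is attached to the excursion set. The difference $\chi-\mathcal N$ is unchanged if $\iota(x)=0$, or if $\iota(x)=1$ and the cell joins two distinct components. Otherwise it changes by $\pm1$. It therefore suffices to show that it is unchanged when $U(Z_x)<v$.

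Suppose $U(Z_x)<v$ and $\iota(x)\ge1$. Take an eigenvector $e$ of $H$ with $Z_x(0,e)>v$. Then $Z_x<v$ on $\Gamma(e)$. Taking $\theta=0$ shows that $\iota(x)=1$. By (2.6), $X\le v$ on $\partial D(e)$. So the ends $y(\pm s,e)$ of the cell lie in different components of $\{X>v\}$, as required. ∎

Whenever $\lambda_4<\infty$ and $X$ is not exceptional, Lemma 2.1(i), the parallelogram law and compactness give
$$\max_{e,\ p\in\Gamma(e)}\operatorname{Var}\tfrac12\big(Z(0,e)+Z(p)\big)<\sigma_c^2.\tag{2.10}$$
This strict inequality is what excludes cancellation.

### 2.4. Excursion probability

**Theorem 2.4.** *Let $X$ be a centered, unit-variance, isotropic Gaussian field on $\mathbb S^N$, $N\ge2$, satisfying (A0). Then, with the notation of (2.1) and (2.3),*
$$\lim_{u\to\infty}-\frac2{u^2}\log|\Delta(u)|=\gamma.$$
*If $X$ is not exceptional, then $\Delta(u)>0$ for all large $u$.*

*Proof.* **Step 1: upper bound when $\lambda_4<\infty$.** Apply (2.8), Lemma 2.3 and (2.9) to $X^K$, with any fixed $s>\sigma_c$. By Lemma 2.2 the constants are uniform in large $K$. Letting $K\to\infty$ gives $|\Delta(u)|\le Le^{-(1+s^{-2}-\varepsilon)u^2/2}$. By Lemma 2.1, the lower limit is at least $\gamma$. This settles the case $\sigma_c=0$, so in Steps 2 and 3 we assume $\sigma_c>0$.

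**Step 2: lower bound when $\lambda_4<\infty$ and $X$ is not exceptional.** We have
$$\chi(A_u)-\mathbf 1_{\{A_u\neq\emptyset\}}=(\mathcal N_u-1)^++(\chi(A_u)-\mathcal N_u).$$
By Lemmas 2.2 and 2.3, (2.9) and (2.10), there are $\eta>0$ and $L$, independent of large $K$, such that
$$\big|\Delta^K(u)-\mathbb E(\mathcal N^K_u-1)^+\big|\le Le^{-(\gamma+\eta)u^2/2}.\tag{2.11}$$

Choose $R$ with $\mathbb P\{\|X\|_\infty<R\}\ge1/2$. If $W$ belongs to the Gaussian space of $X$ and $h=\mathbb E[WX(\cdot)]$, the Cameron–Martin formula and symmetry give
$$\mathbb P\{\|X-uh\|_\infty<R\}\ge\tfrac12e^{-u^2\mathbb EW^2/2}.\tag{2.12}$$

Let $p=(\theta,e)$, with $\theta\ge0$, maximize the variance of $Z$. Put $\psi=\mathbb E[Z(p)Z(\cdot)]/\sigma_c^2$. Then $\psi\le1$, and $\psi(p')=1$ only if $Z(p')=Z(p)$. The variable $W_t=X(x)+tZ(p)/\sigma_c^2$ has variance $1+t^2\sigma_c^{-2}$ and corresponds to
$$h_t=1+(1-r)(t\psi-1).$$
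We apply Lemma 2.1(i) in two cases.

- If $\theta>0$, then $\psi<1$ near $\{0\}\times\mathbb S^{N-1}$. Take $t=1$, a small ball $D$ centered at $x$, $y_1=x$ and $y_2=y(p)$.
- If $\theta=0$, then $\psi<1$ on $\Gamma(e)$. Take $t>1$ close to $1$, $D=D(e)$, $y_1=y(s,e)$ and $y_2=y(-s,e)$, with $s>0$ small.

In both cases $y_1\in D$, $y_2\notin\overline D$, and $\max_{\partial D}h_t\le1\le\min_ih_t(y_i)$, with one inequality strict. Fix $\varepsilon\in(0,\eta)$. Multiplying $W_t$ by a constant close to $1$, we obtain $W$ and $h$ with
$$\mathbb EW^2\le\gamma+\varepsilon,\qquad\max_{\partial D}h<1<\min_ih(y_i).$$
For large $u$, every function within distance $R$ of $uh$ has a disconnected excursion set above $u$. Hence, by Lemma 2.2 and (2.12),
$$\liminf_{K\to\infty}\mathbb P\{\mathcal N_u^K\ge2\}\ge\tfrac12e^{-(\gamma+\varepsilon)u^2/2}.$$
With (2.11), this gives $\Delta(u)\ge\frac14e^{-(\gamma+\varepsilon)u^2/2}$ for large $u$.

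**Step 3: exceptional fields.** Since $\sigma$ is constant, we may take $p=(0,e)$ above. Then $\mathbb EW_1^2=\gamma$, and $h_1$ has a critical point at $x$ with value $1$.

If $m=1$, then $A_u$ is empty, a cap, or the whole sphere. Thus $\Delta(u)=(-1)^N\mathbb P\{\min X\ge u\}$. Here $\kappa=0$, so by (2.5) the affine function $h_1$ has zero Hessian at $x$. Hence $h_1\equiv1$.

If $m=2$, then $X$ is a quadratic form with eigenvalues $\nu_1>\dots>\nu_{N+1}$. The characteristic $\chi(A_u)$ is $1$ or $0$ according as the number of eigenvalues above $u$ is odd or even. Thus $-\Delta(u)\ge\mathbb P\{\nu_2>u>\nu_3\}$. By (2.5), the Hessian of $h_1$ at $x$ is negative semidefinite with a one-dimensional kernel. So the largest eigenvalue of the quadratic form $h_1$ is $1$, with multiplicity exactly two.

In both cases, (2.12) applied to $(1+\varepsilon)W_1$ gives the lower bound.

**Step 4: $\lambda_4=\infty$.** The Borell–TIS inequality gives $|\Delta(u)|\le e^{-(1+o(1))u^2/2}$. For the lower bound, fix $j\ge3$ with $c_j>0$ and $\mu_j\ge2\lambda$. Let $\widetilde X$ have covariance
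$$\widetilde C=\frac12\sum_{n\le K}c_nG_n+aG_j+b,\qquad a=\frac1{\mu_j}\Big(\lambda-\frac12\sum_{n\le K}c_n\mu_n\Big)\in\big(0,\tfrac12\big],$$
where $b\ge0$ is determined by $\widetilde C(1)=1$. For large $K$, this field is not exceptional and has the same $\lambda$, $m$ and $\mathcal E$ as $X$. Its fourth moment is finite and tends to infinity with $K$, so $\tilde\gamma\to1$.

Put $R_n(\theta)=G_n(\cos\theta)-1+\mu_n\theta^2/2\ge0$. Then
$$r-\tilde r\ge\tfrac12\sum_nc_nR_n-\tfrac12R_j.$$
As $\theta\to0$, we have $R_j=O(\theta^4)$, whereas $\theta^{-4}\sum c_nR_n\to\infty$ by Fatou's lemma. Also, $1-\tilde r\ge\frac12\sum_{n\le K_0}c_n(1-G_n(\cos\theta))$ for $K\ge K_0$. So there are $\delta>0$ and $\bar r\in(0,1)$, *independent of large $K$*, such that
$$\tilde r\le r\ \text{ on }[0,\delta],\qquad\tilde r\le\bar r\ \text{ on }[\delta,\ell].\tag{2.13}$$

Choose $\eta>0$ with $(1+\bar r)^{-1}-4N\eta>\frac12+\eta$. Put $w=e^{-\eta u^2}$ and $v=u-w$. Take a $w^2$-net $B$ of $M$ with at most $Lw^{-2N}$ points. By the Dudley and Borell–TIS bounds, for large $u$,
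$$\mathbb P\Big\{\sup_{d(y,z)\le w^2}|X(y)-X(z)|\ge w\Big\}\le e^{-1/(8\lambda w^2)}.$$
The normal comparison inequality, in its integral form ([13], proof of Theorem 4.2.1), gives
$$\mathbb P\{\max_BX>v\}-\mathbb P\{\max_B\widetilde X>v\}\le\sum_{y\ne z\in B}\bigg(\int_{r(d(y,z))}^{\tilde r(d(y,z))}\frac{e^{-v^2/(1+s)}}{2\pi\sqrt{1-s^2}}\,ds\bigg)^+.$$
By (2.13), the right side is at most $Lw^{-4N}e^{-v^2/(1+\bar r)}$. Finally, $|\mathcal E(u)-\mathcal E(v)|\le Lwu^Ne^{-u^2/2}$. Combining these three estimates,
$$\Delta(u)\ge\widetilde\Delta(v)-Le^{-(1+\eta)u^2/2}.$$
Fix $K$ with $\tilde\gamma<1+\eta$. By Steps 1 and 2, $\widetilde\Delta(v)=e^{-(\tilde\gamma+o(1))u^2/2}$. Hence $\Delta(u)>0$ for large $u$, and the upper limit in the theorem is at most $\tilde\gamma$. Let $K\to\infty$. ∎

**Corollary 2.5.** *Under (A0), the estimate $\Delta(u)=o(e^{-\alpha_0u^2-u^2/2})$ holds for some $\alpha_0>0$ if and only if $\sum n^4c_n<\infty$. In that case it holds for every $\alpha_0<(\gamma-1)/2$ and for no $\alpha_0>(\gamma-1)/2$.*

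**Remark 2.6.** We compare this with Theorem 3.7 of [9].

- In the notation of that paper, the condition $\sum n^{N+8}a_n<\infty$ is replaced by the optimal condition $\sum n^{N+2}a_n<\infty$. The non-degeneracy assumption is removed.
- The factor $1/m$ in (2.1) is needed, as noted for even spherical harmonics in [10]. For instance, $C(t)=t^4$ satisfies the stated hypotheses of [9], but its peaks occur in antipodal pairs. Theorem 3.7 there should be read with the additional assumption $C(-1)<1$.

## 3. Second-order approximation for smooth Gaussian fields on sphere

In this section $X$ satisfies (A1) and is not exceptional. We also assume the following condition, which is void when $\gamma_0<\gamma_*$.

**(B)** If $\gamma_*\le\gamma_0$, then $r''(\theta)<0$ for every $\theta\in\Theta$.

Call a quantity *negligible* if it is $O(e^{-(\gamma+\eta)u^2/2})$ for some $\eta>0$. Let $\hat x$ be the global maximizer of $X$ on $M$. A *secondary peak* is a point $x\neq\hat x$ that is the highest point of a component of $A_u$. There are $(\mathcal N_u-1)^+$ secondary peaks.

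If $\gamma_*\le\gamma_0$, then $\Theta$ is finite by (B), and we let $O$ be a sufficiently small neighborhood of $\Theta$, open in $(0,\ell]$. Otherwise let $O=\emptyset$. Let $\Delta_{\rm far}(u)$ be the expected number of secondary peaks with $d(x,\hat x)\in O$, and let $\Delta_{\rm near}(u)$ be the expected number of the others. By Lemma 2.3 and (2.8)–(2.10),
$$\Delta(u)-\Delta_{\rm far}(u)-\Delta_{\rm near}(u)\quad\text{is negligible}.\tag{3.1}$$

### 3.1. Distant components

Suppose $\gamma_*\le\gamma_0$. For $\theta\in\Theta$, put $q=-r''(\theta)$. Let $j$ and $V$ be the dimension and volume of $S_\theta=\{y\in M:d(x,y)=\theta\}$, so that
$$(j,V)=\begin{cases}(N-1,\ \omega_{N-1}\sin^{N-1}\theta),&\theta<\ell,\\(N-1,\ \omega_{N-1}/2),&\theta=\ell=\pi/2,\\(0,\ 1),&\theta=\ell=\pi.\end{cases}$$
Define
$$J_\theta(u)=\frac{\omega_NV}{4\pi m\sqrt{1-r_*^2}}\Big(\frac\lambda{2\pi}\Big)^j\Big(\frac{\lambda+q}{\sqrt{2\pi q}}\Big)^{N-j}\Big(\frac u{1+r_*}\Big)^{N+j-2}e^{-\gamma_*u^2/2}.\tag{3.2}$$

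**Lemma 3.1.** *If $\gamma_*\le\gamma_0$, then $\Delta_{\rm far}(u)\sim\sum_{\theta\in\Theta}J_\theta(u)$.*

*Proof.* We treat the interval $O_\theta$ of $O$ around one $\theta\in\Theta$. Since $\gamma_*\le\gamma_0<\infty$, we have $|r_*|<1$. Also $q=\sum k^2\hat r_k\cos k\theta<\lambda$, because $r(\theta)<1$.

For $y\in S_\theta$, the pair $(X(x),X(y))$ is independent of $(\nabla X(x),\nabla X(y))$. In parallel frames along a geodesic from $x$ to $y$, the gradients split into $N$ independent pairs with variances $\lambda$. Of these, $j$ have covariance $0$, and $N-j$ have covariance $\pm q$. The joint law is therefore non-degenerate for $d(x,y)\in O_\theta$. Denote its density by $p_y$.

By the Rice formula on $M\times M$, the contribution of $O_\theta$ to $\Delta_{\rm far}$ is
$$\frac{\omega_N}m\int_{d(x,y)\in O_\theta}\iint_{u\le v<v'}p_y(v,v',0,0)\,\mathbb E_{y,v,v'}\big[|\det\nabla^2X(x)\det\nabla^2X(y)|\mathbf 1_{\mathcal F}\big]\,dv\,dv'\,dy.\tag{3.3}$$
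Here the expectation is conditional on $X(x)=v$, $X(y)=v'$ and vanishing gradients. The event $\mathcal F$ is that $x$ is a secondary peak and $y=\hat x$.

We first integrate the density. Let $t=d(x,y)$. Given vanishing gradients, the variables $X(x)\pm X(y)$ are independent with variances $2s_\pm(t)$, where $s_\pm=1\pm r-r'^2/(\lambda\pm r'')$. The conditional probability of $u\le X(x)<X(y)$ is thus, uniformly in $t\in O_\theta$,
$$(1+o(1))\frac{s_+^2}{4\pi u^2\sqrt{s_+s_-}}\,e^{-u^2/s_+}.$$
Moreover,
$$s_+(t)=1+r_*-\frac{q(\lambda+q)}{2(\lambda-q)}(t-\theta)^2+o((t-\theta)^2).$$
Laplace's method in the $N-j$ directions normal to $S_\theta$ shows that the integral of $p_y(v,v',0,0)$ over the domain in (3.3) is equivalent to
$$\frac{V}{(2\pi\lambda)^j\big(2\pi\sqrt{\lambda^2-q^2}\big)^{N-j}}\cdot\frac{(1+r_*)^2e^{-\gamma_*u^2/2}}{4\pi u^2\sqrt{1-r_*^2}}\cdot\bigg(\frac{1+r_*}u\sqrt{\frac{2\pi(\lambda-q)}{q(\lambda+q)}}\bigg)^{N-j}.\tag{3.4}$$
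Under the normalized density, $u(v'-u)$ and $u|t-\theta|$ have exponential tails, uniformly in large $u$.

Next consider the conditional expectation, which is at most $L(1+v')^{2N}$. The conditioned field is its regression mean plus a centered field whose $C^2$ norm has uniformly bounded moments. Let $y_*$ be the point of $S_\theta$ nearest to $y$. When $u(v'-u)$ and $u|t-\theta|$ stay bounded, $\|X/u-h\|_{C^2}\to0$ in every $L^p$, where
$$h=\frac{C(\langle x,\cdot\rangle)+C(\langle y_*,\cdot\rangle)}{1+r_*}.$$

This is the function $h_1$ from Step 2 of Theorem 2.4, with $y(p)=y_*$. In particular, $h\le1$. If $h(z)=1$ and $z\ne x$, then the values of $Z$ at $z$ and $y_*$ coincide in $L^2$. By Lemma 2.1(ii), $d(x,z)\in\Theta$. The definition of $Z$ then gives $X(z)=X(y_*)$, so $z=y_*$.

Hence $h$ has exactly two global maximizers. At each of them its Hessian has $j$ eigenvalues $-\lambda/(1+r_*)$ and $N-j$ eigenvalues $-(\lambda+q)/(1+r_*)$. With conditional probability tending to one, $X$ is therefore strictly concave on two small disjoint balls around $x$ and $y_*$, and is below $u$ outside them. In that case $\mathcal F$ occurs. The conditional expectation is thus equivalent to
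$$\Big(\frac u{1+r_*}\Big)^{2N}\lambda^{2j}(\lambda+q)^{2(N-j)}.$$
By dominated convergence, (3.3) is equivalent to the product of this quantity, (3.4) and $\omega_N/m$. That product is $J_\theta(u)$. ∎

### 3.2. Nearby components

By (2.2) and the Cauchy–Schwarz inequality, $\lambda\lambda_6>\lambda_4^2$. Define
$$J_0(u)=\frac{\omega_N\omega_{N-1}}{2m}\cdot\frac{3\sqrt3\,(\lambda_4-\lambda^2)^{9/2}}{(2\pi)^{3/2}\lambda^{9/2}(\lambda\lambda_6-\lambda_4^2)}\bigg(\frac{2(\lambda\kappa)^{3/2}}{\pi(\lambda_4-\lambda^2)^2}\bigg)^{N-1}u^{2N-7}e^{-\gamma_0u^2/2}.\tag{3.5}$$

**Lemma 3.2.** *If $\gamma_0\le\gamma_*$, then $\Delta_{\rm near}(u)\sim J_0(u)$. Otherwise $\Delta_{\rm near}(u)$ is negligible.*

*Proof.* Let $\mathcal P'=\{(\theta,e)\in\mathcal P:|\theta|\notin O\}$. By (2.6), a peak counted in $\Delta_{\rm near}$ satisfies $u\le X(x)<\max_{\mathcal P'}Z_x$. If $\gamma_0>\gamma_*$, the maximal variance on $\mathcal P'$ is less than $\sigma_c^2$ by Lemma 2.1, and (2.9) proves the second assertion.

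Assume now that $\gamma_0\le\gamma_*$. Then $\sigma_c=\sigma_0$, and on $\mathcal P'$ this value is attained only at $\theta=0$. Put $\psi_e=\mathbb E[Z(0,e)Z(\cdot)]/\sigma_0^2$. By Lemma 2.1(i), $\psi_e\le1$ on $\mathcal P$, with equality only at $(0,\pm e)$.

**Step 1: localization.** For small $\varepsilon>0$, let $\mathcal G$ be the event that the largest eigenvalue of $H$ is simple and that its unit eigenvector $e$ satisfies $\|Z-u\psi_e\|_{C^2}<\varepsilon u$. This event contains $\{Z/u\in\mathcal U\}$ for some open neighborhood $\mathcal U$ of $\{\psi_e:e\in\mathbb S^{N-1}\}$ in $C^2(\mathcal P)$.

The Gaussian large deviation principle ([14], Chapter 4) states that, for closed $F\subset C^2(\mathcal P)$,
$$\limsup_{u\to\infty}2u^{-2}\log\mathbb P\{Z/u\in F\}\le-\inf_{g\in F}|g|_{\mathcal H}^2.$$
Here $|\cdot|_{\mathcal H}$ is the Cameron–Martin norm, and a finite infimum is attained. If $\max_{\mathcal P'}g\ge1$, then $|g|_{\mathcal H}^2\ge\sigma_0^{-2}$, with equality only when $g$ is some $\psi_e$. Hence, for some $\eta>0$,
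$$\mathbb P\big(\{\max_{\mathcal P'}Z\ge u\}\setminus\mathcal G\big)\le Le^{-(\sigma_0^{-2}+\eta)u^2/2}.$$
By (2.7) and Hölder's inequality, the peaks violating $\mathcal G$ make a negligible contribution to $\Delta_{\rm near}$. Conversely, on $\mathcal G$ we have $Z<u$ for $|\theta|\in O$. Up to a negligible term, $\Delta_{\rm near}$ is therefore the expected number of all secondary peaks satisfying $\mathcal G$.

**Step 2: an integral formula.** Fix an orthonormal tangent basis $e_1,\dots,e_N$ and put $\psi=\psi_{e_1}$. The function $e\mapsto\frac12\langle He,e\rangle$ on $\mathbb S^{N-1}$ a.s. has exactly two global maximizers. Its gradient at $e_1$ is $(H_{1i})_{i\ge2}$, with independent entries of variance $\kappa/\lambda^2$. Its Hessian there is $H'-\nu I$, where $\nu=H_{11}$ and $H'=(H_{ik})_{i,k\ge2}$.

Conditionally on this gradient being zero, $Z=\nu\psi+Z^\circ$, where $\nu$ is $N(0,\sigma_0^2)$ and $Z^\circ$ is an independent centered Gaussian $C^2$ field. Apply the Rice formula on $\mathbb S^{N-1}$ inside (2.7). The expected number in Step 1 becomes
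$$\Lambda\Lambda'\int_u^\infty\!\!\int_{-\infty}^v\phi(v)\frac{\phi(\nu/\sigma_0)}{\sigma_0}(v-\nu)\,\mathbb E\big[\det(vI-H')\det(\nu I-H')\mathbf 1_{\mathcal F}\big]\,d\nu\,dv,\tag{3.6}$$
where $\Lambda'=\frac12\omega_{N-1}(\lambda^2/(2\pi\kappa))^{(N-1)/2}$ and the expectation is over $Z^\circ$. Now $\mathcal F$ is the event that $\|Z-u\psi\|_{C^2}<\varepsilon u$ and that $x$ is a secondary peak of
$$f=v+(1-r)(Z-v).$$

Let $\zeta=\partial_\theta Z(0,e_1)$. The isometry $e\mapsto-e$ preserves $H$ and changes the sign of $\zeta$, so $\zeta$ is independent of $H$. With $g(\theta)=X(y(\theta,e_1))$, Taylor's formula gives $\zeta=(g'''(0)+\lambda_4g'(0)/\lambda)/(3\lambda)$. Its variance is
$$\tau^2=\frac{\lambda\lambda_6-\lambda_4^2}{9\lambda^3}.$$

Since $\theta$ takes both signs, we may restrict $e$ to the hemisphere $\langle e,e_1\rangle\ge0$. Let $w$ be the projection of $e$ on $e_1^\perp$. The function $\psi$ is even in $w$, and $\sigma_0^2\psi(\theta,e_1)=(r+r''/\lambda)/(1-r)$. Expanding this and using (2.5),
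$$\psi=1-Q+o(\theta^2+|w|^2),\qquad Q=\frac\alpha2\theta^2+\beta|w|^2,\qquad\alpha=\frac{3\tau^2}{2\sigma_0^2},\qquad\beta=\frac{2\kappa}{\lambda^2\sigma_0^2}.$$
Choose $\delta>0$ small, and then $\varepsilon$ small. By Taylor's formula, $\|Z-u\psi\|_{C^2}<\varepsilon u$ implies
$$|Z-\nu-\zeta\theta+uQ|\le\tfrac1{10}uQ\ \text{ if }|\theta|,|w|\le\delta,\qquad Z\le(1-\varepsilon)u\ \text{ otherwise}.\tag{3.7}$$

**Step 3: domination.** In (3.6), substitute $v=u+z/u^3$ and $\nu=v-s/u$, with $s,z>0$. On $\mathcal F$ there is a point at which $Z>v$. By (3.7), at that point $s<u\zeta\theta-\frac9{10}u^2Q$. Hence
$$s\le\frac{5\zeta^2}{9\alpha},\qquad|\theta|+|w|\le\frac{L|\zeta|}u.\tag{3.8}$$
On the geodesic from $x$ to that point, (3.7) gives $Z-v\ge-L\zeta^2/u$, while $1-r\le L\zeta^2/u^2$. Thus $f\ge v-L\zeta^4/u^3$ along it. As $x$ is a secondary peak, the geodesic must leave $\{f\ge u\}$. Therefore $z\le L\zeta^4$.

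On $\mathcal F$, both determinants in (3.6) are $O(u^{N-1})$. Also,
$$\phi(v)\phi(\nu/\sigma_0)\le(2\pi)^{-1}e^{-\gamma_0u^2/2}e^{s/\sigma_0^2},$$
and the two sides are equivalent for fixed $s,z$. After division by $u^{2N-7}e^{-\gamma_0u^2/2}$, the integrand in the variables $(s,z,Z^\circ)$ is bounded by
$$L\,s\,e^{s/\sigma_0^2}\,\mathbf 1\{s\le5\zeta^2/(9\alpha),\ z\le L\zeta^4\}.$$
This bound is integrable, because $5/(9\alpha\sigma_0^2)=10/(27\tau^2)<1/(2\tau^2)$.

**Step 4: the limit.** Fix $s,z,Z^\circ$, and assume by symmetry that $\zeta>0$. For large $u$, the norm condition in $\mathcal F$ holds, and each determinant is equivalent to $(\beta u)^{N-1}$. Put $t=u\theta$. Taylor's formula for bounded $u|w|$, together with (3.7) for large $u|w|$, gives
$$u(Z-v)\le-s+\zeta t-\alpha t^2/2+o(1).$$
This holds uniformly in $e$ and in bounded $t$, with equality for $e=e_1$.

If $\zeta^2<2\alpha s$, this estimate and (3.8) show that $\mathcal F$ fails for large $u$. Suppose $\zeta^2>2\alpha s$. Then the quartic
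$$P(t)=t^2(s-\zeta t+\alpha t^2/2)$$
has positive critical points $a<b$, with $P(b)<0<P(a)$. Along $e=e_1$ we have $u^3(f-v)\to-\lambda P(t)/2$. There are two cases.

- If $z>\lambda P(a)/2$, the segment $0\le t\le b$ joins $x$ to a higher point within $\{f\ge u\}$. So $\mathcal F$ fails for large $u$.
- If $z<\lambda P(a)/2$, then for large $u$ we have $f\le v$ on the ball of radius $a/u$ around $x$. On its boundary $f<u$, since $P(-a)>P(a)$. As $f>v$ at $y(b/u,e_1)$, the event $\mathcal F$ holds.

By dominated convergence, (3.6) is equivalent to
$$\frac{\Lambda\Lambda'\beta^{2N-2}\lambda}{4\pi\sigma_0}\;\mathcal I\;u^{2N-7}e^{-\gamma_0u^2/2},\qquad\mathcal I=2\int_0^\infty\frac{\phi(\zeta/\tau)}\tau\int_0^{\zeta^2/(2\alpha)}s\,e^{s/\sigma_0^2}P(a)\,ds\,d\zeta.\tag{3.9}$$

**Step 5: the constant.** Use $(a,b)$ as variables. Then $s=\alpha ab$, $\zeta=2\alpha(a+b)/3$ and $P(a)=\alpha a^3(2b-a)/6$. The Jacobian is $2\alpha^2(b-a)/3$, and the domain is $0<2a<b$. After rescaling $a$ and $b$ by $(3\sigma_0^2/\alpha)^{1/2}$,
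$$\mathcal I=\frac{2\alpha^4}{9\sqrt{2\pi}\,\tau}\Big(\frac{3\sigma_0^2}\alpha\Big)^{9/2}\iint_{0<2a<b}a^4b(b-a)(2b-a)\,e^{-a^2-b(b-a)}\,db\,da.$$
Substituting $b(b-a)$ as the inner variable, the double integral becomes
$$\int_0^\infty a^4(1+2a^2)e^{-3a^2}da=3^{-5/2}\sqrt\pi.$$
Hence $\mathcal I=2\sigma_0^{10}/(\sqrt3\,\tau^2)$. Inserting this and the values of $\Lambda,\Lambda',\beta,\sigma_0,\tau$ into (3.9) gives (3.5). ∎

### 3.3. Excursion probability

Combining (3.1) with Lemmas 3.1 and 3.2 proves the second main result.

**Theorem 3.3.** *Let $X$ be a centered, unit-variance, isotropic Gaussian field on $\mathbb S^N$, $N\ge2$, which satisfies (A1) and is not exceptional. Let $J_\theta$ and $J_0$ be given by (3.2) and (3.5).*

*(i) If $\gamma_0<\gamma_*$, then as $u\to\infty$,*
$$\mathbb P\Big\{\sup_{x\in\mathbb S^N}X(x)\ge u\Big\}=\mathcal E(u)-J_0(u)(1+o(1)).$$

*(ii) If $\gamma_*\le\gamma_0$ and $r''<0$ on $\Theta$, then as $u\to\infty$,*
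$$\mathbb P\Big\{\sup_{x\in\mathbb S^N}X(x)\ge u\Big\}=\mathcal E(u)-\Big(J_0(u)+\sum_{\theta\in\Theta}J_\theta(u)\Big)(1+o(1)).$$
*The term $J_0$ may be omitted if $\gamma_*<\gamma_0$.*

**Remark 3.4.** Setting $N=m=1$ formally in (3.5) gives the term of order $u^{-5}$ in [2, 15] for an interval of length $2\pi$. If (A1) or (B) fails, or if $X$ is exceptional, we do not claim an asymptotic equivalent, but Theorem 2.4 still gives the exact exponent.

The following examples show the three regimes.

**Example 3.1.** The pure $p$-spin field has $C(t)=t^p$. Let $p\ge3$. Then
$$\lambda=p,\qquad\kappa=p(p-1),\qquad\lambda_4=3p^2-2p,\qquad\lambda\lambda_6-\lambda_4^2=6p^2(p-1)(p-2),\qquad r_*=0.$$
Thus $\gamma_0=(3p-2)/(2p-2)<2=\gamma_*$. This exponent agrees with the critical radius for multilinear forms in Kuriki and Takemura [12]. With $m=1$ for odd $p$ and $m=2$ for even $p$, Theorem 3.3(i) gives
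$$\Delta(u)\sim\frac{2\sqrt3\,\omega_N\omega_{N-1}(p-1)^{7/2}}{m\,\pi^{3/2}p^2(p-2)}\Big(\frac p{2\pi\sqrt{p-1}}\Big)^{N-1}u^{2N-7}\exp\Big\{-\frac{3p-2}{4(p-1)}u^2\Big\}.$$

**Example 3.2.** The random spherical harmonic of degree $3$ on $\mathbb S^2$ has $C(t)=(5t^3-3t)/2$. Here $\gamma_0=17/5$. The value $r_*=1/\sqrt5$ is attained at $\cos\theta=-1/\sqrt5$, where $q=12/\sqrt5$. Hence $\gamma_*=(5-\sqrt5)/2<\gamma_0$. By Theorem 3.3(ii), $\Delta(u)\sim J_\theta(u)$, which is a constant multiple of $u\,e^{-(5-\sqrt5)u^2/4}$.

**Example 3.3.** Restrict a unit-variance Matérn field on $\mathbb R^{N+1}$, with smoothness parameter $\nu>1$, to $\mathbb S^N$. Then $\lambda<\infty$, and $\lambda_4<\infty$ if and only if $\nu>2$. For $\nu>2$, the range considered in [8], Corollary 2.5 gives the optimal threshold for $\alpha_0$. For $1<\nu\le2$, the approximation $\mathcal E(u)$ is still an upper bound at high levels, but its error is not super-exponentially small.
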